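# The number of maximal locally soluble normal subgroups of a finitely presented group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the possible numbers of maximal locally soluble normal subgroups of a group. For arbitrary groups, every nonzero cardinal occurs. For finitely presented groups, the numbers that occur are exactly $1,2,3,\dots,\aleph_0$ and $2^{\aleph_0}$, and each occurs in a 2-generator finitely presented group. The examples for finite values can be chosen residually finite and elementary amenable.

## 1. Introduction

Let $\mathcal M(G)$ be the set of maximal locally soluble normal subgroups of a group $G$, and put $\mu(G)=|\mathcal M(G)|$. By Zorn's lemma, every locally soluble normal subgroup lies in a member of $\mathcal M(G)$.

**Previous results.** Baumslag, Kovács and Neumann [1] constructed a finitely generated group in which a product of two locally soluble normal subgroups is not locally soluble. As noted in [5], their example has $\mu$ infinite. Plotkin asked whether $1<\mu(G)<\infty$ is possible (Kourovka Notebook [8], Problem 3.46, 1969).

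This was answered in 2026 by van Doorn, Judin, Monticone and Morrison [5, Theorem 2.1], with a group found by the system Aristotle that has $\mu(G)=2$. Their group is not finitely generated: summing the matrix entries along the diagonals $q-p=(1,m)$, $m\ge1$, maps it onto a free abelian group of infinite rank. I know of no earlier example with $2<\mu<\infty$, no finitely generated example with $1<\mu<\infty$, and no finitely presented example with $\mu>1$.

We strengthen their theorem to a complete determination of the values of $\mu$.

**Main Theorem.**

- **(A)** For every integer $n\ge1$ there is a 2-generator finitely presented group $G$ with $\mu(G)=n$. It can be chosen residually finite and (locally finite)-by-(virtually abelian).
- **(B)** There are 2-generator finitely presented groups with $\mu=\aleph_0$ and with $\mu=2^{\aleph_0}$.
- **(C)** No other value of $\mu$ occurs for a countable group.
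- **(D)** Every nonzero cardinal equals $\mu(G)$ for some group $G$.

As in [5], insolubility comes from translating elementary matrices and taking iterated commutators. The main new difficulty is finite presentability. We use Steinberg groups over products of exterior algebras for (A), and groups of locally constant functions for (B).

**Conventions and quoted results.** We write $[a,b]=aba^{-1}b^{-1}$, and abbreviate "finitely generated" and "finitely presented" to f.g. and f.p. For a ring $R$, the Steinberg group $\mathrm{St}(R)=\mathrm{St}_5(R)$ has generators $x_{ij}(r)$, where $r\in R$ and $1\le i\ne j\le5$, and relations

$$x_{ij}(r)x_{ij}(s)=x_{ij}(r+s),$$
$$[x_{ij}(r),x_{kl}(s)]=1\quad(j\ne k,\ i\ne l),\qquad [x_{ij}(r),x_{jk}(s)]=x_{ik}(rs)\quad(i\ne k).$$

It is perfect and functorial in $R$. Besides textbook facts, we use the following three results.

1. (van der Kallen [7].) If $R$ is commutative, the kernel of $\mathrm{St}(R)\to \mathrm{GL}_5(R)$ is central.
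2. (Bieri–Strebel [2].) Let $Q$ be a f.g. abelian group and $M$ a f.g. $\mathbb ZQ$-module. Suppose that, for every nonzero homomorphism $\chi:Q\to\mathbb R$, the module $M$ is f.g. over the monoid ring of $\{\chi\ge0\}$ or of $\{\chi\le0\}$. Then $M\rtimes Q$ is f.p.
3. (See [3].) Thompson's circle group $\Gamma$ is a f.p. infinite simple group. For each $r\ge1$ it is transitive on positively cyclically ordered $r$-tuples of distinct points of $X=\mathbb Z[\frac12]/\mathbb Z$. The stabiliser of such a tuple is the $r$-th direct power of Thompson's group $F$, and so is f.g.

## 2. Reductions, and parts (C) and (D)

**Lemma 1.**

(a) If $Z\trianglelefteq G$ is soluble, then $\mu(G)=\mu(G/Z)$.

(b) A locally finite, locally soluble normal subgroup $K$ of $G$ lies in every member of $\mathcal M(G)$.

(c) If $G\ne1$ is f.g. and perfect, then for all large $m$ the wreath product $G\wr C_m$ is 2-generated and $\mu(G\wr C_m)=\mu(G)$.

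*Proof.* (a) Images and preimages of locally soluble subgroups under $G\to G/Z$ are locally soluble.

(b) Let $N\trianglelefteq G$ be locally soluble. A finite subset of $NK$ lies in $\langle N_0,K_0\rangle$ for some f.g. $N_0\le N$ and finite soluble $K_0\le K$. The $K_0$-conjugates of $N_0$ generate a f.g., hence soluble, subgroup $N_1\le N$. Then $N_1K_0$ is soluble. So $NK$ is locally soluble.

(c) For generation we use a classical device of B. H. and H. Neumann. Let $G=\langle g_1,\dots,g_r\rangle$ and $m\ge2^{r+1}$. Define $f:\mathbb Z/m\to G$ by $f(2^i)=g_i$, with $f=1$ elsewhere. The subgroup $\langle f,C_m\rangle$ contains the translates $f_i(x)=f(x+2^i)$.

The differences $2^i-2^j$ with $i\ne j$ are distinct modulo $m$. Hence $[f_i,f_j]$ is supported at $0$, where its value is $[g_i,g_j]$. Conjugating by words in the $f_i$ yields all of $[G,G]=G$ in coordinate $0$. So $\langle f,C_m\rangle=G\wr C_m$.

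If $w$ lies outside the base group and $g,h$ lie in coordinate $0$, then $[[g,w],h]=[g,h]$. So the normal closure of $w$ contains $G$, which is f.g. and insoluble. Every locally soluble normal subgroup therefore lies in the base group. Its coordinate projections coincide and are locally soluble normal subgroups of $G$. Thus $\mathcal M(G\wr C_m)=\{M^m:M\in\mathcal M(G)\}$. ∎

Let $R=\mathbb F_2\oplus I$ be a commutative $\mathbb F_2$-algebra with $I$ a nil ideal, and let a group $\Delta$ act on $R$ by ring automorphisms. Put
$$K=\ker\big(\mathrm{St}(R)\to \mathrm{SL}_5(\mathbb F_2)\big).$$
Call $B\le\Delta$ **small** if it is locally soluble and, for every f.g. $B_0\le B$ and finite $S\subseteq I$, the ideal generated by the $B_0$-translates of $S$ is nilpotent.

**Proposition 2.** The members of $\mathcal M(\mathrm{St}(R)\rtimes\Delta)$ are exactly the groups $K\rtimes B$, where $B$ is maximal among the small normal subgroups of $\Delta$.

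*Proof.* We first show that $KB$ is locally soluble if and only if $B$ is small.

Suppose $B$ is small. A finite subset of $KB$ lies in $K_JB_0$, where $B_0\le B$ is f.g., $J$ is a nilpotent $B_0$-invariant ideal, and $K_J$ is the preimage of $1+M_5(J)$. By van der Kallen's theorem $K_J$ is nilpotent, so $K_JB_0$ is soluble.

Conversely, suppose $KB$ is locally soluble. Then so is $B$. Given $B_0$ and $S$, the group generated by $B_0$ and all $x_{ij}(s)$ with $s\in S$ is soluble, of derived length $d$ say. By induction on $e$, its $e$-th derived subgroup contains $x_{ij}(r_1\cdots r_{2^e})$ for all $i\ne j$ and all $B_0$-translates $r_1,\dots,r_{2^e}$ of elements of $S$. So every product of $2^d$ such translates is zero. As $R$ is commutative, $B$ is small.

Taking $B=1$ shows that $K$ is locally soluble. Every f.g. subring $R_0$ of $R$ is finite. The group $\mathrm{St}(R_0)$ is perfect and centre-by-finite, so it is finite by Schur's theorem. Hence $\mathrm{St}(R)$ is locally finite, and by Lemma 1(b) every maximal locally soluble normal subgroup contains $K$.

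The quotient by $K$ is $\mathrm{SL}_5(\mathbb F_2)\times\Delta$, and its first factor is nonabelian simple. So every such subgroup has the form $KB$ with $B\trianglelefteq\Delta$. The result follows. ∎

**Proof of (D).** Let $\Delta$ be free abelian of rank $\kappa\ge1$, with coordinate axes $L_i\cong\mathbb Z$. It acts by translation on
$$R=\mathbb F_2[z_a:a\in\Delta]\Big/\Big(z_az_b: a-b\in\bigcup_i L_i\Big).$$
All variables have square zero. The variables indexed by one coset of $L_i$ generate an ideal of square zero, so $L_i$ is small.

A subgroup contained in no $L_i$ has an element $b$ outside $\bigcup L_i$. Then $z_0z_bz_{2b}\cdots z_{db}\ne0$ for every $d$, so that subgroup is not small. Proposition 2 gives $\mu(\mathrm{St}(R)\rtimes\Delta)=\kappa$. ∎

**Proof of (C).** Let $G$ be countable. Its locally soluble normal subgroups form a closed subset $\mathcal L$ of $\{0,1\}^G$, because failure of the condition is witnessed by finitely many elements.

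A subgroup $N\in\mathcal L$ is maximal exactly when the following holds for every $g\in G$: either $g\in N$, or there is a finite $S\subseteq N$ such that the normal closure of $S\cup\{g\}$ is not locally soluble. For fixed $g$, this condition is open. So $\mathcal M(G)$ is a $G_\delta$ subset of a compact metrisable space. It is therefore countable or of cardinality $2^{\aleph_0}$. ∎

## 3. Finite presentations of Steinberg groups with operators

Krstić and McCool [9] proved that $\mathrm{St}_n(R)$ is f.p. when $R$ is a f.p. ring and $n\ge4$. Our rings are not f.g., so we need a version with operators. We follow their idea of induction on word length.

Let $V$ be an $\mathbb F_2$-vector space, $\mathbb F_2\langle V\rangle$ its tensor algebra, and $\hat V=\mathbb F_2\oplus V\subseteq\mathbb F_2\langle V\rangle$.

**Lemma 3.** The group $\mathrm{St}(\mathbb F_2\langle V\rangle)$ is presented by the generators $x_{ij}(a)$, $a\in\hat V$, and the following relations for $a,b\in\hat V$:

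- (R1) $x_{ij}(a)x_{ij}(b)=x_{ij}(a+b)$;
- (R2) $[x_{ij}(a),x_{kl}(b)]=1$ if $j\ne k$ and $i\ne l$;
- (R3) $[x_{ij}(1),x_{jk}(a)]=[x_{ij}(a),x_{jk}(1)]=x_{ik}(a)$ if $i\ne k$.

*Proof.* We use the following identity. Let $e=[a,b]$ and $f=[b,c]$ in any group. If $a$ commutes with $c$, and $f$ commutes with both $e$ and $c$, then
$$[a,f]=[e,c].\tag{1}$$
Indeed, $afa^{-1}=[eb,c]=efce^{-1}c^{-1}=[e,c]f$.

Let $\Sigma$ be the group presented in the lemma, and fix a basis of $V$. We define $x_{ij}(w)\in\Sigma$ for words $w$ in this basis, by induction on length, so that
$$[x_{ij}(u),x_{jk}(v)]=x_{ik}(uv).\tag{2}$$
For $|uv|\le1$ this is (R3). Suppose it has been achieved for $|uv|\le d$, where $d\ge1$.

*Step 1.* We claim that
$$[x_{ij}(u),x_{kl}(v)]=1\qquad(j\ne k,\ i\ne l,\ |u|\le d,\ |v|\le d).\tag{3}$$
Induct on $|u|+|v|$. If both lengths are at most $1$, use (R2). Otherwise, by symmetry, $v=v'v''$ with both factors nonempty. Choose $m\notin\{i,j,k,l\}$. Then $x_{kl}(v)=[x_{km}(v'),x_{ml}(v'')]$, and $x_{ij}(u)$ commutes with both entries. This argument uses (2) only for nonempty factors.

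*Step 2.* Let $|z|=d+1$ and write $z=uvw$, where $u,w$ are nonempty and $v$ may be empty. For distinct $i,j,k,l$, apply (1) to $a=x_{ij}(u)$, $b=x_{jk}(v)$, $c=x_{kl}(w)$. By (2) and (3),
$$[x_{ij}(u),x_{jl}(vw)]=[x_{ik}(uv),x_{kl}(w)].\tag{4}$$
Consider the elements $[x_{ij}(z'),x_{jl}(z'')]$ for factorisations $z=z'z''$ into nonempty words. Equation (4) with $v$ empty shows that they do not depend on $j$. The general case shows that they do not depend on the factorisation. Define $x_{il}(z)$ to be their common value. Step 1 now applies to lengths at most $d+1$.

*Step 3.* Let $z=uvw$ have length $d+1$, with $v$ and exactly one of $u,w$ nonempty. In the derivation of (4), the values of $[a,b]$ and $[b,c]$ are known by induction and Step 2. So (4) holds again. It gives (2) for $|uv|=d+1$ when one factor is empty. This completes the induction.

For fixed $i,j$, the elements $x_{ij}(w)$ commute by (3). They have square $1$ by induction on length, because $x_{ik}(uv)$ commutes with $x_{ij}(u)$, and so $x_{ik}(uv)^2=[x_{ij}(u)^2,x_{jk}(v)]$. Hence $x_{ij}$ extends additively to $\mathbb F_2\langle V\rangle$. By (2) and (3), all Steinberg relations hold. This gives an inverse to the natural map $\Sigma\to\mathrm{St}(\mathbb F_2\langle V\rangle)$. ∎

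**Proposition 4.** Let $Q$ be a f.g. abelian group, and $V$ an $\mathbb F_2Q$-module such that $(V\oplus V)\rtimes Q$ is f.p. Let $R=\mathbb F_2\langle V\rangle/(J)$, where $J\le V\otimes V$ is a submodule for the diagonal action. Then $\mathrm{St}(R)^k\rtimes Q$, with $Q$ acting diagonally, is f.p. for every $k\ge1$.

*Proof.* The group $(\hat V\oplus\hat V)\rtimes Q$ is f.p., and so is its retract $\hat V\rtimes Q$. In particular $\hat V$ is a f.g. module. The kernel of
$$(\hat V\rtimes Q)*_Q(\hat V\rtimes Q)\longrightarrow(\hat V\oplus\hat V)\rtimes Q$$
is finitely normally generated. In other words:

$(*)$ In the presence of $Q$, finitely many relations suffice to make two copies of $\hat V$ commute.

Amalgamate twenty copies of $\hat V\rtimes Q$ over $Q$, one for each pair $(i,j)$. By $(*)$, imposing (R2) takes finitely many relations. Given (R2), the set of $a$ satisfying (R3) for fixed $i,j,k$ is a submodule of $\hat V$. So (R3) need only be imposed on module generators. By Lemma 3, $\mathrm{St}(\mathbb F_2\langle V\rangle)\rtimes Q$ is f.p.

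Next we show that $J$ is a f.g. module. Give $\mathcal H=V\times V\times(V\otimes V)$ the Heisenberg product
$$(u,v,z)(u',v',z')=(u+u',\ v+v',\ z+z'+u\otimes v').$$
The group $\mathcal H\rtimes Q$ is f.g., and its quotient by $V\otimes V$ is f.p. So $V\otimes V$ is finitely normally generated. Being central in $\mathcal H$, it is a f.g. $\mathbb F_2Q$-module. Since $\mathbb F_2Q$ is Noetherian, so is $J$.

In any quotient of $\mathrm{St}(\mathbb F_2\langle V\rangle)\rtimes Q$, the elements $r$ for which all $x_{ij}(r)$ are trivial form a $Q$-invariant two-sided ideal. So killing the $x_{ij}(r)$ for finitely many generators $r$ of $J$ yields $\mathrm{St}(R)\rtimes Q$. This proves the case $k=1$.

For general $k$, amalgamate $k$ copies of this group over $Q$. Since the subgroups $x_{ij}(\hat V)$ generate $\mathrm{St}(R)$, statement $(*)$ shows that finitely many further relations make the $k$ copies of $\mathrm{St}(R)$ commute. ∎

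## 4. Finite values: proof of (A)

Let
$$O=\mathbb F_4\big[t,\ (t+c)^{-1}:c\in\mathbb F_4\big].$$
Inverting polynomials to obtain finite presentations is an idea of Baumslag and Remeslennikov. We have $O^\times=\mathbb F_4^\times\times\langle t+c:c\in\mathbb F_4\rangle\cong C_3\times\mathbb Z^4$, and the units span $O$ additively.

The ring $O$ consists of the rational functions with poles only in $\mathbb P^1(\mathbb F_4)$. So $\mathrm{PGL}_2(4)\cong A_5$ acts on it by Möbius substitutions. The group
$$T=O^\times\rtimes \mathrm{PGL}_2(4)$$
acts $\mathbb F_2$-linearly on $O$, with units acting by multiplication.

The group $T$ is perfect. Indeed, $A_5$ is perfect, and the units $t$, $t+c$, $\omega t$ (for $\omega\in\mathbb F_4^\times$) and $t/(t+1)$ are all conjugate in $T$. This forces every generator of $O^\times$ to vanish in the abelianisation.

For an $\mathbb F_2$-space $U$, define
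$$R_n(U)=\bigoplus_{d\ge0}\big({\textstyle\bigwedge^d}U\big)^{\otimes n}\ \subseteq\ \big({\textstyle\bigwedge}U\big)^{\otimes n},$$
with tensor and exterior products over $\mathbb F_2$. This ring is commutative, and its positive-degree ideal is nil. Put $R_n=R_n(O)$. The group $T^n$ acts on $R_n$, its $i$-th factor acting on the $i$-th tensor factor. Define
$$H_n=\mathrm{St}(R_n)\rtimes T^n,\qquad Q=(O^\times)^n,\qquad A_i=\{q\in Q:q_i\in\mathbb F_4^\times\}.$$

**Proposition 5.**

(a) $\mathcal M(H_n)=\{KA_1,\dots,KA_n\}$, so $\mu(H_n)=n$.

(b) $\mathrm{St}(R_n)^k\rtimes Q$ is f.p. for every $k\ge1$.

(c) $H_n$ is perfect, f.p., residually finite and (locally finite)-by-(virtually abelian).

*Proof.* (a) The $A_i$ are normal in $T^n$ and pairwise incomparable. Any finite subset of the positive-degree ideal lies in the ideal generated by
$$O\otimes\cdots\otimes U\otimes\cdots\otimes O,$$
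for some finite-dimensional $\mathbb F_4$-subspace $U\le O$ placed in position $i$. This ideal is $A_i$-invariant. It is nilpotent because $\bigwedge^dU=0$ for large $d$. So $A_i$ is small.

Let $B$ be a small normal subgroup. Since $T^n/Q$ is a direct power of the simple group of order $60$, we have $B\le Q$. Suppose $B$ lies in no $A_i$. Each $Q/A_i$ is torsion-free, so each $B\cap A_i$ has infinite index in $B$. By B. H. Neumann's covering lemma, these subgroups do not cover $B$. So some $b\in B$ has every coordinate $b_i$ nonconstant, and hence transcendental over $\mathbb F_2$. For the degree-one element $v=1\otimes\cdots\otimes1$ we get
$$\prod_{j=0}^{d-1}(b^j\cdot v)=\bigotimes_{i=1}^n\big(1\wedge b_i\wedge\cdots\wedge b_i^{d-1}\big)\ne0$$
for every $d$. This contradicts smallness. Now apply Proposition 2.

(b) Let $V=O^{\otimes n}$, a cyclic $\mathbb F_2Q$-module. In degree $d$, the surjection $\mathbb F_2\langle V\rangle\to R_n$ is the $n$-th tensor power of $O^{\otimes d}\to\bigwedge^dO$. Its kernel is spanned by pure tensors having two equal adjacent entries in one of the $n$ factors. So the kernel is generated as an ideal by its degree-two part.

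By Proposition 4, it remains to check the Bieri–Strebel condition for $M=V\oplus V$. Let $\chi:Q\to\mathbb R$ be nonzero. It vanishes on constants, so in some factor of $Q$ we have $\chi(t+c)\ne0$ for some $c$. Choose $c'\ne c$. The three units $t+c$, $t+c'$, $c+c'$ of that factor sum to zero as operators on $M$.

Their $\chi$-values are not all equal, so the minimum or the maximum is attained only once. Replacing $\chi$ by $-\chi$ if necessary, assume it is the minimum. Dividing by the corresponding unit gives $1=q+q'$ on $M$, with $\chi(q),\chi(q')>0$.

Each $g\in Q$ thus acts as $g(q+q')^m$ for every $m$. For large $m$ this is a sum of elements with $\chi\ge0$. So $M$ is f.g. over the monoid ring of $\{\chi\ge0\}$, as required.

(c) Both $\mathrm{St}(R_n)$ and $T^n$ are perfect. The first is locally finite, by the proof of Proposition 2, and the second is virtually abelian. The subgroup $\mathrm{St}(R_n)\rtimes Q$ has finite index in $H_n$ and is f.p. by (b). It remains to show that this subgroup is residually finite.

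Since $Q$ is residually finite, it suffices to consider $1\ne g\in\mathrm{St}(R_n)$. This element comes from $\mathrm{St}(R_n(U))$ for a finite subspace $U\le O$. Reducing modulo an irreducible polynomial of large degree gives a map from $O$ to a finite field $\mathbb F$ that is injective on $U$.

The linear map $U\to \mathbb F$ has a left inverse, so $\mathrm{St}(R_n(U))\to\mathrm{St}(R_n(\mathbb F))$ is injective by functoriality. Hence $g$ survives in the finite group $\mathrm{St}(R_n(\mathbb F))\rtimes(\mathbb F^\times)^n$. ∎

By Lemma 1(c), the group $H_n\wr C_m$ with $m$ large satisfies (A).

## 5. Infinite values: proof of (B)

Write $C(Y,H)$ for the group of locally constant maps from a space $Y$ to a group $H$. We let Thompson's group $\Gamma$ act on suitable subgroups of $C(Y,H_2)$. Using an action with finitely many orbits on tuples and f.g. stabilisers to obtain a finite presentation follows Cornulier's treatment of wreath products [4].

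### 5.1. Local relations suffice up to the centre

Let $D$ be a nonempty set. A *cylinder* in $2^D=\{0,1\}^D$ is a set obtained by prescribing finitely many coordinates. For $h\in H$ and a cylinder $C$, let $h_C$ be the function equal to $h$ on $C$ and to $1$ elsewhere. For finite $E\subseteq D$, let $H[E]\le C(2^D,H)$ consist of the functions depending only on the coordinates in $E$.

We have
$$[g_C,h_{C'}]=[g,h]_{C\cap C'}.\tag{5}$$
So if $H$ is perfect and $E\neq\emptyset$, the groups $H[\{d\}]$ with $d\in E$ generate $H[E]$.

**Lemma 6.** Let $H$ be perfect. Let $\mathcal C$ be a family of cylinders, each prescribing at most three coordinates, and put $Y=2^D\setminus\bigcup\mathcal C$. Let $P$ be a group generated by the images of homomorphisms $\theta:H[E]\to P$, for $|E|\le3$, which are compatible with inclusions and kill all $h_C$ with $C\in\mathcal C$. If a homomorphism $\rho:P\to C(Y,H)$ satisfies $\rho\theta(f)=f|_Y$ for all these $f$, then $\ker\rho$ is central in $P$.

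*Proof.* The group $P$ is perfect, so $\bar P=P/Z(P)$ has trivial centre by Grün's lemma. Write $\bar\theta$ for the induced maps to $\bar P$.

For $d\in D$ and $\varepsilon\in\{0,1\}$, let $\bar P_{d,\varepsilon}$ be generated by all $\bar\theta(f)$, where $f\in H[\{d,d'\}]$ for some $d'$ and $f$ is supported in $\{y_d=\varepsilon\}$. The subgroups $\bar P_{d,0}$ and $\bar P_{d,1}$ commute, since two generators involve at most three coordinates. Together they generate every $\bar\theta H[\{d'\}]$, and hence $\bar P$. As the centre is trivial,
$$\bar P=\bar P_{d,0}\times\bar P_{d,1}.$$

Let $e_{d,\varepsilon}$ be the projections. For any $d,d'$, perfectness gives
$$\bar P=\prod_{\varepsilon,\delta}[\bar P_{d,\varepsilon},\bar P_{d',\delta}]=\prod_{\varepsilon,\delta}\big(\bar P_{d,\varepsilon}\cap\bar P_{d',\delta}\big).$$
On each of these four intersections, each projection for $d$ or $d'$ is trivial or the identity. So all the projections commute. For a cylinder $C$, let $e_C$ be the composite of the projections corresponding to its prescribed coordinates.

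For any finite $E$ and $f\in H[E]$, put
$$\psi(f)=\prod_C e_C\big(\bar\theta(f(C))\big).$$
Here $C$ runs over the cylinders prescribing exactly the coordinates in $E$, and the value $f(C)\in H$ is regarded as a constant function. Factors for different $C$ commute. Enlarging $E$ does not change the product, since $x=e_{d,0}(x)e_{d,1}(x)$. So $\psi:C(2^D,H)\to\bar P$ is a homomorphism. It agrees with $\bar\theta$ on each $H[\{d\}]$, and hence on each $H[E]$ with $|E|\le3$.

Thus $\psi$ kills $h_C$ for $C\in\mathcal C$. By (5) and perfectness, it kills $h_{C'}$ for every cylinder $C'\subseteq C$. By compactness, it kills every function that is trivial on $Y$. Restriction $C(2^D,H)\to C(Y,H)$ is onto, so $\psi$ induces a map $C(Y,H)\to\bar P$. Its composite with $\rho$ is the quotient map $P\to\bar P$. Hence $\ker\rho\le Z(P)$. ∎

### 5.2. The construction

Let $H=H_2=\mathrm{St}(R_2)\rtimes(T\times T)$, with projections $\pi_1,\pi_2:H\to T$. Write $H=L\rtimes T$, where $L=\ker\pi_1=\mathrm{St}(R_2)\rtimes(1\times T)$. The group $L$ is perfect. It is finitely normally generated in $H$, because $H$ is f.g. and $T$ is f.p. Moreover,
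$$L^k\rtimes T,\text{ with diagonal action, is f.p. for every }k\ge1.\tag{6}$$
Indeed, it has the finite-index subgroup $\mathrm{St}(R_2)^k\rtimes(O^\times\times(O^\times)^k)$. This contains the f.p. group of Proposition 5(b) as a normal subgroup with f.g. abelian quotient.

Let $\mathcal I$ be the set of open arcs of the circle with distinct endpoints in $X$, and let $D=X\sqcup\mathcal I$. Points of $2^D$ are pairs $(Z,\mathcal J)$ with $Z\subseteq X$ and $\mathcal J\subseteq\mathcal I$. Define
$$Y=\{(Z,\mathcal J):\text{no point of }Z\text{ lies in an arc of }\mathcal J\}.$$
Then $Y=2^D\setminus\bigcup\mathcal C$, where $\mathcal C$ consists of the cylinders $\{y_x=y_J=1\}$ with $x\in J$. These form one $\Gamma$-orbit.

We treat two cases together.

- **Case I:** $D'=D$, $Y'=Y$, $\mathcal C'=\mathcal C$.
- **Case II:** $D'=X$, $Y'=2^X$, $\mathcal C'=\emptyset$.

In both cases the coordinate projection $\varphi:Y\to Y'$ is onto and $\Gamma$-equivariant. Put
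$$N=C(Y,L)\rtimes C(Y',T)\ \le\ C(Y,H),\qquad G=N\rtimes\Gamma,$$
where functions on $Y'$ are pulled back along $\varphi$.

**Proposition 7.** There is a perfect f.p. group $\tilde G$ with $\mu(\tilde G)=\mu(G)$.

*Proof.* For $E\subseteq D$ with $|E|\le3$, put $N[E]=L[E]\rtimes T[E\cap D']$. This is a finite direct power of a group in (6), so it is f.p.

Let $P$ be the free product of all these $N[E]$, modulo the following relations:

- the identifications given by the inclusions $N[E']\le N[E]$ for $E'\subseteq E$;
- $h_C=1$ for $h\in L$ and $C\in\mathcal C$;
- $\tau_C=1$ for $\tau\in T$ and $C\in\mathcal C'$.

The group $\Gamma$ acts on $P$, and $\tilde G=P\rtimes\Gamma$ is perfect.

*The group $\tilde G$ is f.p.* The sets $E$ fall into finitely many $\Gamma$-orbits. The setwise stabiliser $\Gamma_E$ is f.g., since it contains with finite index the pointwise stabiliser of the finitely many points and arc endpoints occurring in $E$.

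Take the free product of $\Gamma$ with one $N[E]$ from each orbit. Impose the finitely many relations describing how the generators of $\Gamma_E$ act on the generators of $N[E]$. This presents the semidirect product of the free product of all the $N[E]$ with $\Gamma$.

The identifications need only be imposed on generators, for finitely many orbits of pairs $E'\subseteq E$. The last two families need only be imposed for one cylinder each, and for finitely many normal generators of $L$ in $H$ and generators of $T$. So $\tilde G$ is f.p.

*Comparison with $G$.* Restriction to $Y$ defines a $\Gamma$-equivariant homomorphism $\rho:P\to N$, which is onto by (5). Let $P_0$ be generated by the images of the $L[E]$, and $P_1$ by the images of the $T[E\cap D']$.

Conjugating $L[\{d\}]$ by $T[\{d'\}]$ gives elements of $L[\{d,d'\}]$. So $P_1$ normalises $P_0$, and $P=P_0P_1$. If $\rho(p_0p_1)=1$ with $p_i\in P_i$, then $\rho(p_0)=\rho(p_1)=1$, because $N$ is a semidirect product.

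Lemma 6, applied to $P_0$ and to $P_1$, now gives $\ker\rho\le Z(P_0)Z(P_1)$. This group is metabelian, so Lemma 1(a) applies. ∎

### 5.3. Counting

**Proposition 8.** We have $\mu(G)=2^{\aleph_0}$ in Case I and $\mu(G)=\aleph_0$ in Case II.

*Proof.* By Proposition 5(a), $\mathcal M(H)=\{M',M''\}$, where
$$M'=K\rtimes(O^\times\times\mathbb F_4^\times),\qquad M''=K\rtimes(\mathbb F_4^\times\times O^\times).$$

Call a pair of $\Gamma$-invariant open sets $U'\subseteq Y'$, $U\subseteq Y$ *admissible* if $\varphi^{-1}(U')\cap U=\emptyset$. For such a pair, let $B(U',U)$ consist of the $f\in N$ taking values in $M'$ on $\varphi^{-1}(U')$, in $M''$ on $U$, and in $M'\cap M''$ elsewhere.

This is a normal subgroup of $G$. It is locally soluble, because each f.g. subgroup embeds, by evaluation at finitely many points, in a finite product of copies of $M'$ and $M''$.

Conversely, let $B\trianglelefteq G$ be locally soluble. Since $\Gamma$ is f.g. and nonabelian simple, $B\le N$. Since $N$ contains the constant functions, each $B(y)=\{f(y):f\in B\}$ is a locally soluble normal subgroup of $H$. So $B(y)$ lies in $M'$ or in $M''$. It follows that
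$$U'_B=\{z\in Y':(\pi_1f)(z)\notin\mathbb F_4^\times\text{ for some }f\in B\},$$
$$U_B=\{y\in Y:(\pi_2f)(y)\notin\mathbb F_4^\times\text{ for some }f\in B\}$$
form an admissible pair, and that $B\le B(U'_B,U_B)$.

The pair attached to $B(U',U)$ is $(U',U)$ itself. To see this, use the functions equal to $(t,1)\in T\times T$ on the preimage of a clopen subset of $U'$, or to $(1,t)$ on a clopen subset of $U$, and trivial elsewhere. Both constructions preserve inclusions. Hence $\mu(G)$ is the number of maximal admissible pairs, and every admissible pair lies below a maximal one.

For $k\ge2$, let $W_k\subseteq Y$ consist of the $(Z,\mathcal J)$ such that $|Z|=k$ and all $k$ complementary arcs of $Z$ belong to $\mathcal J$. These sets are nonempty, invariant and pairwise disjoint. They are also open: requiring $k$ given points to lie in $Z$, and their complementary arcs to lie in $\mathcal J$, determines $Z$.

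*Case I.* For each $S\subseteq\{2,3,\dots\}$, the pair $\big(\bigcup_{k\in S}W_k,\ \bigcup_{k\notin S}W_k\big)$ is admissible. No admissible pair lies above two of these. So $\mu(G)\ge2^{\aleph_0}$, and equality holds because $G$ is countable.

*Case II.* The pairs $\big(\{Z:|Z|>k\},\,W_k\big)$ are admissible. No admissible pair lies above two of them, since $\varphi(W_l)\subseteq\{Z:|Z|>k\}$ for $l>k$. So $\mu(G)$ is infinite.

A maximal pair is determined by $U'$, because $U$ must be the interior of $Y\setminus\varphi^{-1}(U')$. It therefore suffices to show that $2^X$ has only countably many invariant open sets.

Read the prescribed values of a cylinder in positive cyclic order, starting from any of its coordinates, to obtain a binary word. Cylinders giving the same word lie in one $\Gamma$-orbit. So an invariant open set is determined by the set of words whose cylinders it contains. That set of words is upward closed in the subsequence order. By Higman's lemma [6], it is the upward closure of a finite set of words. There are only countably many possibilities, so $\mu(G)=\aleph_0$. ∎

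By Propositions 7 and 8 and Lemma 1(c), the groups $\tilde G\wr C_m$ with $m$ large satisfy (B). This completes the proof of the Main Theorem.
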